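\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

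\begin{document}

\title{Vector Fields on Complete Intersections\\ and Lagrangian Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Eagon--Northcott bound holds for vector fields on a singular
local complete intersection $X$: given $r\le\dim X$ vector fields, every
component of the set where $X$ is singular or the fields are linearly dependent
has dimension at least $r-1$. Thus any two vector fields on an isolated complete
intersection singularity are dependent along a curve. The case $r=\dim X$ gives
the Zariski--Lipman statement for complete intersections. We deduce a sharp lower
bound for the singular locus of a coisotropic complete intersection and show that
there are no isolated Gorenstein lagrangian singularities of dimension two or
three. In dimension four we exhibit one whose lagrangian de Rham complex is not
perverse.
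\end{abstract}

\section{Introduction}

Zariski and Lipman asked whether a variety of characteristic zero with locally
free tangent sheaf is smooth (\cite{Lipman}). The question entered symplectic
geometry through the work of Sevenheck and van Straten \cite{Rigid}, who showed
that the tangent module of a normal lagrangian complete intersection is freely
generated by the hamiltonian fields of its equations. They concluded that such a
germ is smooth if it is quasi-homogeneous or regular in codimension two. They left
open Hertling's question (\cite{Hertling}, chapter 14) on the existence of
isolated Gorenstein lagrangian surface singularities, and also the question
whether their lagrangian de Rham complex is always perverse.

The Zariski--Lipman problem has a positive answer for hypersurfaces
(\cite{SchejaStorch}), for graded rings (\cite{Hochster}), for spaces regular in
codimension two (\cite{StratenSteenbrink}, \cite{Flenner}) and for log canonical
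spaces (\cite{Druel}, \cite{GrafKovacs}). The statement for complete intersections
is due to K\"allstr\"om \cite{Kallstrom}; we explain in section \ref{secAppl} why
we do not rely on his argument. In general the answer is negative according to the
recent preprint \cite{OpenAI}, which constructs a singular Gorenstein surface with
free tangent sheaf. All these results concern a full frame of vector fields.

In this paper we treat an arbitrary number of vector fields. On a manifold of
dimension $d$, the locus where $r\le d$ vector fields are dependent is given by
the maximal minors of a $d\times r$ matrix, so its components have dimension at
least $r-1$ (\cite{EagonNorthcott}). On a singular space no such matrix is
available. Our main result (theorem \ref{theoMain}) says that the bound
nevertheless survives: \emph{on a local complete intersection, every component of
the set where the space is singular or $r$ given vector fields are dependent has
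dimension at least $r-1$.} No homogeneity and no integrability is assumed, and the
bound is sharp. We know of no earlier result of this kind for $2\le r<d$. It has no
topological explanation, since the complement of the singular point in an isolated
complete intersection singularity always carries a full continuous frame of complex
vector fields.

The proof has two ingredients. If the bound fails, then a suitable symmetric power
of the module $T^1$ of infinitesimal deformations has finite projective dimension.
This module carries a connection along every vector field. A vanishing argument
for its Atiyah class, in the spirit of Bott's theorem \cite{Bott}, then shows that
its length is zero. Both steps use only local cohomology and explicit free
resolutions.

Applied to hamiltonian fields, the theorem shows that all components of the
singular locus of a coisotropic complete intersection of codimension $c$ have
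dimension at least $c-1$. In particular the singular locus of a lagrangian complete
intersection has pure codimension one. Hertling's question therefore has a negative
answer, and we obtain the same answer in dimension three. Finally, we show that the
cone over $\dP^1\times\dP^1\times\dP^1$, an isolated Gorenstein lagrangian
singularity of dimension four, has a non-perverse lagrangian de Rham complex.

\section{The complex of a system of vector fields}
\label{secComplex}

We first attach a family of complexes to a system of vector fields. In this
section and the next, $X$ is a complex space of pure dimension $d$ which is locally
a complete intersection.

\begin{definition}
Let $v_1,\ldots,v_r$ be sections of the tangent sheaf $\Theta_X$, where
$1\le r\le d$. Their degeneracy locus $D\subset X$ is the analytic set of all
points at which $X$ is singular or $v_1,\ldots,v_r$ are linearly dependent. We put
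$q:=d-r$.
\end{definition}

Fix an irreducible component $Z$ of $D$ and let $k$ be its codimension in $X$.
Choose a point near which $D$ equals $Z$ and is smooth. Near this point $X$ is
defined in $\dC^N$ by a regular sequence $f=(f_1,\ldots,f_c)$, with $N=d+c$, and we
can choose coordinates such that
$$
Z=\{x_1=\ldots=x_m=0\},\qquad m=k+c.
$$
Let $S$ be the localization of $\dC\{x_1,\ldots,x_N\}$ at the prime ideal
$(x_1,\ldots,x_m)$. It is regular of dimension $m$. It contains the field $\kappa$
of fractions of $\dC\{x_{m+1},\ldots,x_N\}$, which maps isomorphically onto the
residue field. All derivations $\partial_i=\partial/\partial x_i$ act on $S$, and
$\partial_1,\ldots,\partial_m$ vanish on $\kappa$. The ring $R:=S/(f)$ is
Cohen--Macaulay of dimension $k$. We write $\fm$ for its maximal ideal and $U$ for
its punctured spectrum.

The coefficients of the fields $v_l=\sum_i v_l^i\partial_i$ and the Jacobian matrix
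of $f$ form a complex
\begin{equation}
\label{eqMonad}
R^r\stackrel{v}{\longrightarrow}R^N\stackrel{df}{\longrightarrow}R^c .
\end{equation}
The product of the ideals of maximal minors of these two matrices defines $D$. By
the Nullstellensatz, $v$ is locally split injective and $df$ is surjective on $U$.
Hence $T^1:=\Coker(df)$ has finite length, and the middle cohomology of
\eqref{eqMonad} restricts to a vector bundle $\cQ$ on $U$. It has rank $q$ and
trivial determinant.

\begin{definition}
Let $\cA$ be the free graded commutative $R$-algebra on generators
$\varepsilon_1,\ldots,\varepsilon_r$ of degree zero, $\xi_1,\ldots,\xi_N$ of degree
one and $u_1,\ldots,u_c$ of degree two, with the $R$-linear differential
$$
\delta\varepsilon_l=\sum_{i=1}^N v_l^i\,\xi_i,\qquad
\delta\xi_i=\sum_{j=1}^c(\partial_if_j)\,u_j,\qquad \delta u_j=0 .
$$
Let $\cA_w$ be the subcomplex spanned by the products of $w$ generators. For
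$I=\{i_1<\ldots<i_k\}$ write $\xi_I=\xi_{i_1}\cdots\xi_{i_k}$, and similarly
$dx_I$. The Jacobian element is
$$
J:=\sum_{I\subset\{1,\ldots,m\},\ |I|=k}
\frac{d'f_1\wedge\ldots\wedge d'f_c\wedge dx_I}{dx_1\wedge\ldots\wedge dx_m}\;\xi_I
\ \in\ \cA_k ,
$$
where $d'g:=\sum_{i\le m}(\partial_ig)\,dx_i$.
\end{definition}

Thus $\cA_1$ is the complex \eqref{eqMonad}, placed in degrees $0,1,2$, and $\cA_w$
is its $w$-th graded symmetric power. It consists of finite free modules in degrees
$0,\ldots,2w$. Closely related Koszul complexes, with symmetric powers of an
$\Ext^1$ in their homology, were studied by Bruns and Vetter \cite{BrunsVetter}.

\begin{lemma}
\label{lemComplex}
\begin{enumerate}
\item On $U$, the only cohomology sheaf of $\cA_w$ is $\bigwedge^w\cQ$, in degree
$w$. In particular $\cA_w$ is exact on $U$ for $w>q$.
\item $H^{2w}(\cA_w)=\Sym^w_R(T^1)$.
\item $J$ is a cocycle of degree $k$.
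\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Multiplication gives a map from $\bigwedge^w\cQ$ to the $w$-th cohomology
sheaf. Locally on $U$, the complex $\cA_1$ is the direct sum of $\cQ[-1]$ and a
contractible complex. Since symmetric powers preserve homotopy equivalences in
characteristic zero, the claim follows.
\item The last two terms of $\cA_w$ are
$R^N\otimes\Sym^{w-1}(R^c)\to\Sym^w(R^c)$, which is the usual presentation of
$\Sym^w(T^1)$.
\item Put $\iota_j=\sum_i(\partial_if_j)\,\partial/\partial\xi_i$. These operators
anticommute, and $J=\pm\,\iota_1\cdots\iota_c(\xi_1\cdots\xi_m)$. Hence
$\delta J=\sum_ju_j\iota_jJ=0$. \qedhere
\end{enumerate}
\end{proof}

We shall use the acyclicity lemma in the following form. Here $H^i_\fm$ denotes
local hypercohomology.

\begin{lemma}
\label{lemLocCoh}
Let $C$ be a bounded complex of finite free $R$-modules with $C^i=0$ for $i<a$.
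Then $H^i_\fm(C)=0$ for $i<a+k$, and there is an injection
$$
H^{a+k}_\fm(C)\hookrightarrow C^a\otimes_RH^k_\fm(R)
$$
which is natural in $C$. If $C$ is exact on $U$, then $H^i_\fm(C)=H^i(C)$ for all
$i$.
\end{lemma}

\begin{proof}
As $R$ is Cohen--Macaulay, $H^j_\fm(R)=0$ for $j\neq k$. Therefore
$H^i_\fm(C)=H^{i-k}(C\otimes_RH^k_\fm(R))$, which gives the first two statements.
The last one follows from the exact sequence
\begin{equation}
\label{eqLocCoh}
\ldots\longrightarrow H^i_\fm(C)\longrightarrow H^i(C)\longrightarrow
\dH^i(U,C)\longrightarrow H^{i+1}_\fm(C)\longrightarrow\ldots
\end{equation}
\end{proof}

\section{The degeneracy theorem}
\label{secMain}

Our aim is to show that $k\le q+1$. The first two lemmas draw consequences from
the opposite inequality, and the next three show that these consequences are
incompatible.

\begin{lemma}
\label{lemExact}
If $k\ge q+2$, then $J$ is a coboundary in $\cA_k$.
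\end{lemma}

\begin{proof}
The derivations $\partial/\partial\varepsilon_l$ commute with $\delta$, as one
checks on the generators. They define a morphism of complexes
$$
\gamma:\cA_k\longrightarrow(\cA_{k-1})^{\oplus r}.
$$
In degree zero, $\gamma$ sends a form of degree $k$ in the $\varepsilon_l$ to its
gradient, so it is split injective there by Euler's formula. Both complexes are
exact on $U$, because $k-1>q$. Lemma \ref{lemLocCoh} with $a=0$ now shows that
$\gamma$ is injective on $H^k$. But $J$ does not contain the $\varepsilon_l$, so
$\gamma(J)=0$.
\end{proof}

In the next proof one complex is spliced to the dual of another, as in the
construction of the Eagon--Northcott and Buchsbaum--Rim complexes.

\begin{lemma}
\label{lemPerfect}
If $k\ge q+2$, then $\Sym^s_R(T^1)$ has finite projective dimension over $R$ for
$s=\lfloor q/2\rfloor+1$.
\end{lemma}

\begin{proof}
Put $s'=q-s$. Then $s'\le s-1$ and $2s\le q+2\le k$. Consider the complexes
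$$
C=\cA_s[s],\qquad C'=\Hom_R(\cA_{s'}[s'],R),
$$
where $C'=0$ if $q=0$. They lie in degrees $[-s,s]$ and $[-s',s']$. On $U$ they
have cohomology only in degree zero, namely $\bigwedge^s\cQ$ and
$(\bigwedge^{s'}\cQ)^\vee$. These two bundles are isomorphic, because $\cQ$ has
rank $s+s'$ and trivial determinant. (For $q=0$ both vanish.)

The complex $\Hom_R(C',C)$ lies in degrees $\ge-q$. Since $1<k-q$, lemma
\ref{lemLocCoh} gives $H^1_\fm(\Hom_R(C',C))=0$. By \eqref{eqLocCoh}, the map
$$
H^0(\Hom_R(C',C))\longrightarrow\dH^0(U,\Hom_R(C',C))
=\Hom_U\Big(({\textstyle\bigwedge^{s'}}\cQ)^\vee,{\textstyle\bigwedge^s}\cQ\Big)
$$
is surjective. So there is a morphism of complexes $C'\to C$ whose cone $G$ is
exact on $U$.

We have $G^i=C^i\oplus C'^{\,i+1}$. As $s'\le s-1$, the complex $G$ lies in degrees
$[-s,s]$ and agrees with $C$ in degrees $s-1$ and $s$. Hence
$H^s(G)=\Sym^s(T^1)$ by lemma \ref{lemComplex}. By lemma \ref{lemLocCoh} we have
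$H^i(G)=0$ for $i<k-s$, in particular for $i<s$. Thus $G$ is a finite free
resolution of $\Sym^s(T^1)$.
\end{proof}

A \emph{connection along} a derivation $v$ of $R$ on an $R$-module $M$ is an
additive map $\nabla:M\to M$ with $\nabla(g\mu)=v(g)\mu+g\nabla(\mu)$ for $g\in R$
and $\mu\in M$.

\begin{lemma}
\label{lemConnection}
Every module $\Sym^w_R(T^1)$ has a connection along each $v_l$.
\end{lemma}

\begin{proof}
Lift $v_l$ to a derivation $v=\sum_hv^h\partial_h$ of $S$. Regarding $f$ as a
column, we have $v(f)=Af$ for a $c\times c$ matrix $A$. Define $\nabla g=v(g)-Ag$
for $g\in R^c$. Applying $\partial_i$ to $v(f)=Af$ gives
$$
\nabla(\partial_if)=-\sum_h(\partial_iv^h)\,\partial_hf\quad\mbox{in }R^c .
$$
So $\nabla$ descends to $T^1$. It extends to the symmetric powers by the Leibniz
rule.
\end{proof}

We now recall how the length of a module is recovered from the derivatives of a
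resolution. Let $(Q,\Delta)$ be a finite free resolution of an $S$-module $M$.
After a choice of bases we can differentiate the entries of $\Delta$. From
$\Delta^2=0$ it follows that $\partial_i\Delta$ is a cocycle of degree one in the
complex $\End_S(Q)$. Put
$$
\Alt(\Delta):=\sum_{\pi\in\mathfrak{S}_m}\sgn(\pi)\,
\partial_{\pi(1)}\Delta\circ\cdots\circ\partial_{\pi(m)}\Delta .
$$
The next lemma is a special case of the description of fundamental classes by
Atiyah classes in \cite{Angeniol}. We include the short proof.

\begin{lemma}
\label{lemTrace}
If $M\neq0$ has finite length, then the class of $\Alt(\Delta)$ in
$\Ext^m_S(M,M)$ is not zero.
\end{lemma}

\begin{proof}
If $g:(Q,\Delta)\to(Q',\Delta')$ is a morphism of resolutions over the identity of
$M$, then
$$
g\,(\partial_i\Delta)-(\partial_i\Delta')\,g
=\Delta'(\partial_ig)-(\partial_ig)\Delta .
$$
So the class of $\partial_i\Delta$ in $\Ext^1_S(M,M)$ depends neither on the
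resolution nor on the bases. The same then holds for the class of $\Alt(\Delta)$.
We may therefore take
$$
Q=S\otimes_\kappa M\otimes_\kappa{\textstyle\bigwedge}(\eta_1,\ldots,\eta_m),\qquad
\Delta=\sum_{i=1}^m(x_i\otimes1-1\otimes x_i)\,\frac{\partial}{\partial\eta_i}.
$$
This is a resolution of $M$, because it depends exactly on $M$ and is the Koszul
resolution for $M=\kappa$. It yields
$$
\Ext^m_S(M,M)=\End_\kappa(M)\Big/\sum_{i=1}^m[x_i,\End_\kappa(M)] .
$$
With respect to a $\kappa$-basis of $M$ we have
$\partial_i\Delta=\partial/\partial\eta_i$ for $i\le m$. Hence $\Alt(\Delta)$
corresponds to $\pm\,m!\,\mathrm{id}_M$. The trace vanishes on commutators and
takes the value $\pm\,m!\dim_\kappa M\neq0$ on this element.
\end{proof}

The following lemma transfers this to the singular ring $R$. The morphism $\sigma$
in its proof is an explicit form of a power of the Atiyah class with values in the
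cotangent complex (see \cite{BuchweitzFlenner}), and the $t_j$ are the operators of
Eisenbud \cite{Eisenbud}. The passage from an $R$-resolution to an $S$-resolution
is a standard change of rings (compare \cite{Iyengar}).

\begin{lemma}
\label{lemNonExact}
Suppose that there is an $R$-module $M\neq0$ of finite length and finite projective
dimension which has a connection along each $v_l$. Then $J$ is not a coboundary in
$\cA_k$.
\end{lemma}

\begin{proof}
Let $(P,\varphi)$ be a minimal free resolution of $M$ over $R$. It has length $k$
by the Auslander--Buchsbaum formula. Choose bases, and lift $\varphi$ to an
endomorphism $\widetilde\varphi$ of the free graded $S$-module $\widetilde P$ with
the same bases.

\medskip\noindent
\emph{Step 1: a morphism $\sigma:\cA_k\to\End_R(P)$.} The differential of
$\End_R(P)$ is the graded commutator with $\varphi$. Write
$\widetilde\varphi^{\,2}=\sum_jf_j\widetilde t_j$. Let $t_j$ and $a_i$ be the
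reductions modulo $(f)$ of $\widetilde t_j$ and $\partial_i\widetilde\varphi$, for
$1\le j\le c$ and $1\le i\le N$. We have
$\sum_jf_j[\widetilde\varphi,\widetilde t_j]=0$, and $f$ is a regular sequence, so
$[\varphi,t_j]=0$. Differentiating the equation for $\widetilde\varphi^{\,2}$ gives
$$
[\varphi,a_i]=\sum_j(\partial_if_j)\,t_j .
$$
A connection along $v_l$ on $M$ lifts to $P_0$: lift its values on a basis and use
the Leibniz rule. The lift preserves the kernel of $P_0\to M$, so we can continue
with $P_1$, and so on. We obtain a connection $v_l+h_l$ on $P$ which commutes with
$\varphi$. Here $v_l$ acts on the coefficients and $h_l$ is $R$-linear of degree
zero. The commutation means that
$$
[\varphi,h_l]=v_l(\varphi)=\sum_iv_l^i\,a_i .
$$
These three identities say that $\varepsilon_l\mapsto h_l$, $\xi_i\mapsto a_i$,
$u_j\mapsto t_j$ is a morphism of complexes $\cA_1\to\End_R(P)$. Let $\sigma$ be
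the composite
$$
\cA_k\longrightarrow\cA_1^{\otimes k}\longrightarrow\End_R(P)^{\otimes k}
\longrightarrow\End_R(P),
$$
where the first arrow is graded symmetrization and the last one is composition. It
is a morphism of complexes, and
$$
\sigma(\xi_I)=\frac{1}{k!}\sum_{\pi\in\mathfrak{S}_k}\sgn(\pi)\,
a_{i_{\pi(1)}}\circ\cdots\circ a_{i_{\pi(k)}} .
$$
It suffices to show that $\sigma(J):P_k\to P_0$ is not a coboundary.

\medskip\noindent
\emph{Step 2: a resolution over $S$.} Let $K=\bigwedge_S(\theta_1,\ldots,\theta_c)$
be the Koszul complex of $f$, with differential
$b=\sum_jf_j\,\partial/\partial\theta_j$. We work in the graded tensor product
$K\otimes_S\End_S(\widetilde P)$. Starting from $\Phi_0=\widetilde\varphi$, choose
elements $\Phi_\nu\in K_\nu\otimes\End_S^{\nu+1}(\widetilde P)$ with
$$
b(\Phi_{\nu+1})=-\sum_{i+j=\nu}\Phi_i\Phi_j .
$$
For $\nu=0$ this is possible because $\widetilde\varphi^{\,2}\equiv0$ modulo $(f)$.
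For $\nu>0$ the preceding equations show that $b$ annihilates the right hand side,
and $K$ is exact in positive degrees. Then
$$
\Delta=b+\Phi_0+\Phi_1+\ldots
$$
is a differential on $Q=K\otimes_S\widetilde P$. The projection $Q\to P$ is a
quasi-isomorphism, as one sees by filtering both sides by the degree in $P$. So $Q$
is a free resolution of $M$ over $S$ of length $c+k=m$, with
$$
Q_m=\theta_1\cdots\theta_c\otimes\widetilde P_k,\qquad Q_0=\widetilde P_0 .
$$

\medskip\noindent
\emph{Step 3: computation of $\Alt(\Delta)$.} In the graded algebra
$\bigwedge(dx_1,\ldots,dx_m)\otimes\End_S(Q)$ put
$d'\Delta=\sum_{i\le m}dx_i\otimes\partial_i\Delta$. Then
$(d'\Delta)^m=\pm\,dx_1\cdots dx_m\otimes\Alt(\Delta)$. We have
$$
d'\Delta=B+d'\widetilde\varphi+\Psi,\qquad
B=\sum_jd'f_j\otimes\frac{\partial}{\partial\theta_j}.
$$
Here $B$ lowers the degree in the $\theta_j$ by one, $d'\widetilde\varphi$
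preserves it, and $\Psi$ raises it. A word in these three elements with more than
$c$ letters $B$ is zero, because each of its terms contains some $d'f_j$ twice. On
the other hand, a map from $Q_m$ to $Q_0$ lowers the degree in the $\theta_j$ by
$c$. So only words with exactly $c$ letters $B$ and no letter $\Psi$ contribute to
$(d'\Delta)^m$. As $B$ and $d'\widetilde\varphi$ commute, we get
$$
(d'\Delta)^m=\binom{m}{c}B^c\,(d'\widetilde\varphi)^k .
$$
Moreover,
$$
B^c=\pm\,c!\;d'f_1\cdots d'f_c\otimes
\frac{\partial}{\partial\theta_1}\cdots\frac{\partial}{\partial\theta_c},\qquad
(d'\widetilde\varphi)^k\equiv\pm\,k!\sum_Idx_I\otimes\sigma(\xi_I)\pmod{f}.
$$
Identifying $Q_m$ with $\widetilde P_k$, we conclude that
$$
\Alt(\Delta)\equiv\pm\,m!\;\sigma(J)\pmod{f}.
$$

Suppose that $\sigma(J)$ is a coboundary. Then its composite with $P_0\to M$
factors through $\varphi:P_k\to P_{k-1}$. The component of $\Delta:Q_m\to Q_{m-1}$
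in the summand $\theta_1\cdots\theta_c\otimes\widetilde P_{k-1}$ is
$\pm\widetilde\varphi$. So the composite of $\Alt(\Delta)$ with $Q_0\to M$ factors
through $\Delta$. This contradicts lemma \ref{lemTrace}.
\end{proof}

\begin{theorem}
\label{theoMain}
Let $X$ be a local complete intersection of pure dimension $d$ and let
$v_1,\ldots,v_r$ be vector fields on $X$, where $1\le r\le d$. Then every
irreducible component of the set of points at which $X$ is singular or
$v_1,\ldots,v_r$ are linearly dependent has dimension at least $r-1$.
\end{theorem}

\begin{proof}
Suppose that a component $Z$ has dimension at most $r-2$, that is, $k\ge q+2$.

Assume first that $T^1=0$. Then $X$ is smooth at a general point of $Z$, and near
such a point $Z$ is the zero set of the maximal minors of a $d\times r$ matrix.
This gives $k\le d-r+1=q+1$ by \cite{EagonNorthcott}, a contradiction.

So $T^1\neq0$. Put $s=\lfloor q/2\rfloor+1$ and $M=\Sym^s_R(T^1)$. This module has
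finite length, and it is not zero because
$M\otimes_R\kappa=\Sym^s_\kappa(T^1\otimes_R\kappa)$. It has finite projective
dimension by lemma \ref{lemPerfect} and a connection along each $v_l$ by lemma
\ref{lemConnection}. By lemma \ref{lemNonExact}, $J$ is not a coboundary. This
contradicts lemma \ref{lemExact}.
\end{proof}

The bound is attained for all $r$ and $d$. Take a quasi-homogeneous isolated
complete intersection singularity $X'$ of dimension $d-r+1$ and put
$X=X'\times\dC^{r-1}$. The Euler field of $X'$ and the coordinate fields of the
second factor have degeneracy locus $\{0\}\times\dC^{r-1}$. The hypothesis on $X$
cannot be weakened to the Gorenstein property, in view of the surface of
\cite{OpenAI}.

\section{Applications}
\label{secAppl}

The theorem is local, so it applies to any locally free subsheaf of $\Theta_X$, for
instance to a foliation with locally free tangent sheaf. If such a subsheaf has
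corank $q$ and is a subbundle on the smooth part of $X$, then all components of
$\Sing(X)$ have codimension at most $q+1$. For an isolated singularity, already the
case $r=2$ is a strong restriction.

\begin{corollary}
Let $(X,0)$ be a singular complete intersection germ of dimension at least two
with isolated singularity. Then any two vector fields on $X$ are linearly dependent
along a curve through the origin.
\end{corollary}

\begin{proof}
The origin belongs to the degeneracy locus, and by theorem \ref{theoMain} it is not
an isolated point of it.
\end{proof}

Note that the tangent bundle of the Milnor fibre of $(X,0)$ is topologically
trivial, so the same holds on the link. The obstruction in the corollary is
therefore purely holomorphic. At the other extreme, $r=d$, we recover the main
statement of \cite{Kallstrom}.

\begin{corollary}
\label{corZL}
A reduced local complete intersection with locally free tangent sheaf is smooth.
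\end{corollary}

\begin{proof}
For a local basis $v_1,\ldots,v_d$ of $\Theta_X$ we have $D=\Sing(X)$. Let $Z$ be a
component. By theorem \ref{theoMain} and reducedness, $k=1$. Since the $v_l$ form a
basis of the kernel of $df$, the complex $\cA_1$ is a free resolution of
$T^1\neq0$. So $T^1$ has finite projective dimension and $J$ is a coboundary. This
contradicts lemmas \ref{lemConnection} and \ref{lemNonExact}.
\end{proof}

There is a reason for giving an independent proof. The revised version of
\cite{Kallstrom} reports a mistake in the published argument and replaces it. The
new argument is also applied there in characteristic $p>0$. It yields that a
complete intersection with locally free tangent sheaf has no singular component of
codimension two, provided that the general fibre of its defining map is smooth
(\cite{Kallstrom}, corollary 1.3 (2)). This fails for
$$
f=xy-z^p-z^{p+1}.
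$$
The origin is the only critical point of $f$. Near the origin, the substitution
$x=(1+z)x'$ turns $\{f=0\}$ into Lipman's surface $x'y=z^p$, whose tangent sheaf is
free with basis $x'\partial_{x'}-y\partial_y$ and $\partial_z$. In this example
$T^1$ has length $p$, so that the trace in lemma \ref{lemTrace} vanishes.

Corollary \ref{corZL} says that the blow-up of the tangent sheaf of a singular
reduced complete intersection is needed to make that sheaf locally free. The
intermediate values of $r$ show that this blow-up is never small. Recall its
definition: local generators of $\Theta_X$, say $g$ in number, define a map from
the smooth part of $X$ to the grassmannian $\mathit{Gr}$ of $d$-dimensional
quotients of $\dC^g$, and the blow-up $\rho:\widehat X\to X$ is the closure of its
graph.

\begin{corollary}
Let $X$ be a reduced local complete intersection and let $Z$ be a component of
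$\Sing(X)$. Then $\rho^{-1}(Z)$ has a component of dimension $d-1$ which dominates
$Z$.
\end{corollary}

\begin{proof}
This is clear if $\dim Z=d-1$. Otherwise put $r=\dim Z+2$ and let $x$ be a general
point of $Z$. For an $r$-dimensional subspace $W\subset\dC^g$, the quotients of
$\dC^g$ into which $W$ does not inject form a Schubert variety of codimension
$d-r+1$ in $\mathit{Gr}$. By theorem \ref{theoMain}, $x$ is a limit of smooth points
at which a basis of $W$ gives dependent vector fields. So $\rho^{-1}(x)$ meets this
Schubert variety for every $W$. By Kleiman's transversality theorem \cite{Kleiman},
$\dim\rho^{-1}(x)\ge d-r+1=d-1-\dim Z$.
\end{proof}

\section{Coisotropic and lagrangian singularities}

We return to symplectic geometry. A reduced subspace of a symplectic manifold is
coisotropic if its ideal sheaf $\cI$ satisfies $\{\cI,\cI\}\subset\cI$. It is
lagrangian if, in addition, it has pure dimension equal to half the dimension of
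the manifold.

\begin{theorem}
\label{theoCoiso}
Let $(X,0)\subset(\dC^{2n},0)$ be a coisotropic complete intersection of
codimension $c$. Then every component of $\Sing(X)$ has dimension at least $c-1$.
In particular, $X$ can have an isolated singular point only if it is a
hypersurface, and the singular locus of a lagrangian complete intersection is empty
or of pure codimension one.
\end{theorem}

\begin{proof}
Let $f_1,\ldots,f_c$ generate the ideal of $X$. We have $c\le n\le\dim X$. The
hamiltonian fields of the $f_j$ preserve the ideal, so they are vector fields on
$X$. They are independent exactly where the differentials $df_j$ are, that is, at
the smooth points of $X$. Their degeneracy locus is therefore $\Sing(X)$, and
theorem \ref{theoMain} applies.
\end{proof}

The bound is sharp for all $c\le n$: multiply a hypersurface with isolated
singularity in $\dC^{2(n-c+1)}$ by a lagrangian subspace of $\dC^{2(c-1)}$. Note
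that the equations are not assumed to commute.

The spectral covers of generically semisimple Frobenius manifolds are lagrangian
and Gorenstein, which is the origin of Hertling's question. For such varieties we
obtain the following result. Recall that a lagrangian variety $L\subset\dC^{2n}$
satisfies Condition P if, for each $j$, its points of embedding dimension $2n-j$
form a set of dimension at most $j$.

\begin{theorem}
\label{theoGorenstein}
There is no isolated Gorenstein lagrangian singularity of dimension two or three.
If $L$ is a Gorenstein lagrangian variety satisfying Condition P, then every
component of $\Sing(L)$ has codimension one or at least four.
\end{theorem}

\begin{proof}
A Gorenstein surface in $\dC^4$ is a complete intersection by a theorem of Serre,
so this case follows from theorem \ref{theoCoiso}.

Let $(L,0)\subset(\dC^6,0)$ be an isolated Gorenstein lagrangian singularity with
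ideal $I$. The conormal module of a reduced Gorenstein germ of codimension three is
Cohen--Macaulay (\cite{Herzog}). The map $I/I^2\to\Theta_{L,0}$ given by
hamiltonian fields is an isomorphism off the origin. Both modules have depth at
least two, so it is an isomorphism, and $\Theta_{L,0}$ has depth three. In the exact
sequence
$$
0\longrightarrow\Theta_{L,0}\longrightarrow\cO_{L,0}^6\longrightarrow
\Hom(I/I^2,\cO_{L,0})\longrightarrow T^1_{L,0}\longrightarrow0
$$
the image of the middle map thus has depth at least two. The normal module is
torsion free and $T^1_{L,0}$ has finite length, so $T^1_{L,0}=0$. Hence all
deformations of the germ $(L,0)$ are trivial.

On the other hand, by \cite{BuchsbaumEisenbud} the ideal $I$ is generated by the
submaximal Pfaffians of a skew-symmetric matrix of odd size. Adding a constant
skew-symmetric matrix defines a flat deformation. The singular locus of the generic
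Pfaffian variety is empty or has codimension ten in the space of matrices, which
exceeds six. So the general fibre of this deformation is smooth, a contradiction.

Finally, let $L$ satisfy Condition P and let $Z$ be a component of $\Sing(L)$. At a
general point of $Z$ the embedding dimension is $2n-j$ with $j\ge\dim Z$. By the
decomposition lemma of \cite{Deformation}, the germ of $L$ at this point is
$L'\times\dC^j$ with $L'$ lagrangian in $\dC^{2(n-j)}$. It follows that $j=\dim Z$
and that $L'$ is an isolated Gorenstein singularity. So $n-j\neq2,3$.
\end{proof}

The theorem does not extend to dimension four, and the classical example which shows
this also answers the perversity question of \cite{Rigid}. Recall from
\cite{Deformation} that the lagrangian de Rham complex $\cC_L^\bullet$ has terms
$\cC^p_L=\sHom_{\cO_L}(\bigwedge^p\cI/\cI^2,\cO_L)$ and restricts to the
holomorphic de Rham complex on the smooth part of $L$. Perversity requires, among
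other things, that $\dH^i_{\{0\}}(\cC^\bullet_L)=0$ for $i<\dim L$. This holds for
complete intersections, and for Cohen--Macaulay germs of dimension at most three
(\cite{Rigid}).

\begin{theorem}
Let $L\subset\dC^2\otimes\dC^2\otimes\dC^2$ be the cone of decomposable tensors,
the symplectic form being the tensor product of the three area forms. Then $(L,0)$
is an isolated Gorenstein lagrangian singularity of dimension four, and
$\dH^3_{\{0\}}(\cC^\bullet_L)\cong\dC^2$. In particular, $\cC^\bullet_L$ is not
perverse.
\end{theorem}

\begin{proof}
The variety $L$ is the cone over the Segre embedding of $Y=(\dP^1)^3$. This
embedding is arithmetically Cohen--Macaulay and $\omega_Y=\cO_Y(-2)$, so $L$ is
normal and Gorenstein. The tangent space at $y_1\otimes y_2\otimes y_3$ is spanned
by the tensors obtained by changing one factor. Any two of them have a factor in
common in the same position, so $L$ is lagrangian.

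Let $j:L^*\hookrightarrow L$ be the complement of the origin. The sheaves $\cC^p_L$
have depth at least two, hence $\cC^\bullet_L=j_*\Omega^\bullet_{L^*}$. The
multiplication map $(\dC^2\setminus\{0\})^3\to L^*$ is a surjective submersion. By
Hartogs' theorem, the pull-back of a germ $\alpha\in\cC^p_{L,0}$ extends to a
holomorphic form near the origin of $\dC^6$. Let $\lambda_t$ be the action on $L$
induced by the scalar action on $\dC^6$, and let $E$ be its generator. For $p\ge1$,
the integral
$$
\int_0^1\lambda_t^*(i_E\alpha)\,\frac{dt}{t}
$$
converges after pull-back, where it is the homotopy operator of the Poincar\'e
lemma. It therefore defines an element of $\cC^{p-1}_{L,0}$, which is a primitive of
$\alpha$ if $\alpha$ is closed. So $\cC^\bullet_L$ is a resolution of $\dC_L$, and
$$
\dH^3_{\{0\}}(\cC^\bullet_L)=H^3_{\{0\}}(L,\dC)=H^2(L^*,\dC).
$$
Now $L^*$ is a $\dC^*$-bundle over $Y$ with non-zero Chern class. By the Gysin
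sequence, $H^2(L^*,\dC)$ is the quotient of $H^2(Y,\dC)=\dC^3$ by this class.
\end{proof}

We do not know whether Condition P can be dropped from theorem
\ref{theoGorenstein}. Nor do we know whether theorem \ref{theoMain} has an analogue
for arbitrary reduced spaces with $r-2$ in place of $r-1$. For $r=d$, such a bound
is given by the theorems of \cite{StratenSteenbrink} and \cite{Flenner}.

\end{document}
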